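\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Ri}{\mathbf R}
\newcommand{\dG}{d_\Gamma}
\newcommand{\ch}{\mathcal H}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\labelenumi}{\textup{\textbf{\Roman{enumi}.}}}

\title{\bf Rigidity of the weighted Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be an open subset of $\Ri^d$ whose boundary $\Gamma$ has Hausdorff dimension $d_H$. For $\delta\ge0$ let $a_\delta(\Gamma)$ be the optimal constant in the Hardy inequality
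\[
\|\dG^{\delta/2-1}\varphi\|_2\le a\,\|\dG^{\delta/2}\nabla\varphi\|_2
\]
for functions supported arbitrarily close to $\Gamma$. This constant is at least $2/|d-d_H+\delta-2|$, its value for a flat boundary, and Robinson suggested that self-similar fractals might attain the bound. First we prove that if $d_H$ is not an integer then the bound is missed by an amount depending only on $d$, $\delta$ and $d_H$. Secondly, if $d_H$ and the integer $s$ are less than $d-2+\delta$, the inequality with the constant of an $s$-plane forces $\Gamma$ to be $s$-rectifiable with locally finite measure. Neither result assumes any regularity of $\Omega$. Thirdly, a bounded open set has $a_\delta(\Gamma)=2/(\delta-1)$ for all $\delta>1$ if and only if its complement is asymptotically convex. Finally we deduce that a closed set $K$ is $(d-k)$-rectifiable if $k\ge3$ is an integer and $-\Delta-(k-2)^2/(4d_K^2)$ is bounded below.
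\end{abstract}

\section{Introduction}

Let $\Omega$ be a non-empty proper open subset of $\Ri^d$ with boundary $\Gamma$. Set $\dG(x)=\dist(x,\Omega^c)$ and $\Gamma_r=\{x\in\Omega:\dG(x)<r\}$. This paper concerns the geometric information carried by the constant in the inequality
\begin{equation}\label{hardy}
\|\dG^{\delta/2-1}\varphi\|_2\le a\,\|\dG^{\delta/2}\nabla\varphi\|_2,\qquad \varphi\in C_c^1(\Gamma_r).
\end{equation}
As in \cite{Rob21}, the boundary constant $a_\delta(\Gamma)$ is the infimum of the $a$ for which \eqref{hardy} holds with some $r>0$. It is infinite if there is no such $a$. Given a real number $s$ we always write
\[
\beta=d-s,\qquad \alpha=\beta+\delta-2 .
\]
If $\Gamma$ is an $s$-plane, that is, an affine subspace of dimension $s$, then $a_\delta(\Gamma)=2/|\alpha|$. We say that $\Omega$ satisfies the \emph{flat inequality} in dimension $s$ if there are $M\ge0$ and $\tau,r>0$ such that
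\begin{equation}\label{flat}
\int \dG^\delta|\nabla\varphi|^2\ge\int\Big(\frac{\alpha^2}{4}-M\dG^\tau\Big)\dG^{\delta-2}\varphi^2,\qquad\varphi\in C_c^1(\Gamma_r).
\end{equation}
This includes \eqref{hardy} with $a=2/|\alpha|$.

Much is known about geometric conditions which imply the flat constant. Smooth and convex domains were treated by Davies \cite{Dav95}, Brezis and Marcus \cite{BM}, and Marcus, Mizel and Pinchover \cite{MMP}. Submanifolds of higher codimension were treated in \cite{BFT,DD}, and weights in \cite{Rob21,DDP}. See \cite{Bar} for a survey. The classical results in the converse direction restrict the dimension of $\Gamma$. Davies and Mandouvalos \cite{DaM} bounded the Hardy constant in terms of the Minkowski dimension. Koskela and Zhong \cite{KZ} and Lehrb\"ack \cite{Leh} showed that the inequality separates the dimension from $d-2+\delta$. For Ahlfors regular boundaries of dimension $d_H$, Robinson proved
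\begin{equation}\label{lower}
a_\delta(\Gamma)\ge 2/|d-d_H+\delta-2|
\end{equation}
(\cite{Rob21}, Corollary 3.5). He suggested that equality might hold for self-similar fractals such as the von Koch curve. The question arose from his criterion \cite{Rob20} for the self-adjointness of degenerate diffusion operators, which depends on the value of $a_\delta(\Gamma)$.

We show that the flat constant is rigid. In Section~\ref{S2} we establish \eqref{lower} for every open set. In Section~\ref{S3} we associate with the Hardy inequality a vector field whose divergence is a square. This gives a monotonicity formula whose defect vanishes only for flat boundaries.

In Section~\ref{S4} we answer Robinson's question in the negative. If $d_H$ is not an integer and $\delta\ne2-(d-d_H)$ then
\[
2/a_\delta(\Gamma)\le|d-d_H+\delta-2|-\varepsilon,
\]
where $\varepsilon>0$ depends only on $d$, $\delta$ and $d_H$. Among the boundaries considered by Robinson, a self-similar one of integer dimension can attain \eqref{lower} only if it lies in a $d_H$-plane.

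Section~\ref{S5} contains the main theorem. Suppose that $d_H$ and the integer $s$ are less than $d-2+\delta$. Then the flat inequality in dimension $s$ implies that $\Gamma$ is countably $s$-rectifiable, has locally finite $s$-dimensional measure and has a Minkowski content. This holds in every codimension, with no hypothesis of regularity or connectedness.

In Section~\ref{S6} we characterize the bounded open sets with $a_\delta(\Gamma)=2/(\delta-1)$ for all $\delta>1$. They are the sets whose complement is asymptotically convex. In particular a bounded convex domain has this property exactly when it is $C^1$, which corrects a statement in \cite{Rob21}. Section~\ref{S7} gives consequences for Schr\"odinger and diffusion operators.

Several of the tools are borrowed. Positive solutions and their logarithmic derivatives are classical in this subject \cite{Agm}. The compactness argument, and the principle that a distance function which solves an elliptic equation comes from a flat set, are close to the work of David and Mayboroda on Green functions \cite{DM}. The final steps to rectifiability use theorems of Preiss \cite{Pre} and of David and Semmes \cite{DS}.

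The gap $\varepsilon$ is not explicit, and we do not compute the constant of any fractal. When $s>d-2+\delta$ we prove rectifiability only for Ahlfors regular boundaries.

\section{Hardy constants}\label{S2}

This section collects the consequences of the Hardy inequality that concern only the size of $\Gamma$. The arguments are variants of those in \cite{DaM,KZ,Leh}. We include them because the exact exponents are needed.

Functions are real. Unless another measure is shown, integrals are taken with Lebesgue measure over the part of the indicated set that lies in $\Omega$. For $x\in\Omega$ put $B_x=B(x;\dG(x)/2)$. Fix a Lipschitz function $\zeta$ with values in $[0,1]$ which equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$.

For $\delta\in\Ri$ and $\lambda,r>0$ let $H(\delta,\lambda,r)$ denote the inequality
\[
\lambda\,\|\dG^{\delta/2-1}\varphi\|_2\le2\,\|\dG^{\delta/2}\nabla\varphi\|_2,\qquad\varphi\in C_c^1(\Gamma_r).
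\]
It extends to Lipschitz functions with compact support in $\Gamma_r$. Put $\lambda_\delta=2/a_\delta(\Gamma)$. Since $|\nabla\dG|=1$ almost everywhere in $\Omega$, the substitution $\varphi=\dG^{-\alpha/2}v$ gives
\begin{equation}\label{gs}
\int\dG^\delta|\nabla\varphi|^2-\frac{\alpha^2}4\int\dG^{\delta-2}\varphi^2
=\int\dG^{2-\beta}|\nabla v|^2-\frac\alpha2\int\dG^{1-\beta}\nabla\dG\cdot\nabla v^2 .
\end{equation}
Near a smooth compact $s$-dimensional submanifold one has $\divv(\dG^{1-\beta}\nabla\dG)=O(\dG^{1-\beta})$. So \eqref{gs} shows that such boundaries satisfy \eqref{flat} with $\tau=1$.

\begin{lemma}\label{shift}
If $|\delta'-\delta|<\lambda$ then $H(\delta,\lambda,r)$ implies $H(\delta',\lambda-|\delta'-\delta|,r)$. Hence $\lambda_\delta\le\lambda_{\delta'}+|\delta'-\delta|$ for all $\delta,\delta'$.
\end{lemma}
\begin{proof}
Apply the inequality to $\dG^{(\delta'-\delta)/2}\varphi$ and use the triangle inequality.
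\end{proof}

Call $\Gamma$ \emph{$\delta$-thin} if $\dG^{\delta-2}$ is integrable over each bounded subset of $\Omega$. This is automatic for $\delta\ge2$. If $\Gamma$ is $\delta$-thin then $H(\delta,\lambda,r)$ extends to all Lipschitz functions on $\Ri^d$ with compact support in $\{\dG<r\}$, whether or not they vanish on $\Gamma$. To see this, multiply by $\zeta(\dG/\rho)$ and let $\rho\to0$.

The set $\Omega$ satisfies the \emph{corkscrew condition} if there are $c,R_0>0$ such that each ball $B(x;R)$ with $x\in\Gamma$ and $R<R_0$ contains a point $y$ with $\dG(y)\ge cR$.

\begin{lemma}\label{thin}
Assume $\delta\ge0$ and $H(\delta,\lambda,r)$. If $d_H<d-2+\delta$ then $\Gamma$ is $\delta$-thin. If $\Gamma$ is $\delta$-thin then $\Omega$ satisfies the corkscrew condition.
\end{lemma}
\begin{proof}
Let $\chi$ be Lipschitz with compact support in $\{\dG<r\}$. Cover $\Gamma\cap\supp\chi$ by finitely many balls $B(x_j;t_j)$, centred on $\Gamma$, with $\sum t_j^{d-2+\delta}<\varepsilon$. Put $\xi=\min_j\zeta(|\cdot-x_j|/2t_j)$. Then $\int\dG^\delta|\nabla\xi|^2\le C\varepsilon$, and $\xi\to1$ on $\Omega$ as $\varepsilon\to0$. The Hardy inequality for $\chi\xi$ and Fatou's lemma give $\int\dG^{\delta-2}\chi^2<\infty$. This proves the first statement.

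For the second let $y\in\Gamma_{r/2}$, $t=\dG(y)$ and $N\ge1$, and suppose $\dG\le2t$ on $B(y;Nt)$. Take $\theta=\lambda/8$ and $\varphi=(e^{-\theta|\cdot-y|/t}-e^{-\theta N})_+$. On the ball, $|\nabla\varphi|=\theta t^{-1}(\varphi+e^{-\theta N})$. The extended Hardy inequality therefore gives
\[
\|\dG^{\delta/2-1}\varphi\|_2\le Ce^{-\theta N}N^{d/2}\,t^{(d+\delta-2)/2}.
\]
Integration over $B_y$ bounds the left side below by $c\,t^{(d+\delta-2)/2}$. This is impossible if $N=N(d,\delta,\lambda)$ is large.

Thus each $y\in\Gamma_{r/2}$ lies within $N\dG(y)$ of a point $y'$ with $\dG(y')\ge2\dG(y)$. Given $x\in\Gamma$ and $R<r$, put $c=1/(2N+2)$. Start in $\Omega\cap B(x;cR)$ and repeat this step until $\dG\ge cR$. The total displacement is at most $2NcR$, so the final point lies in $B(x;R)$.
\end{proof}

\begin{lemma}\label{aik}
Let $\delta\in\Ri$. Assume $H(\delta,\lambda,r)$ and that $\Gamma$ is $\delta$-thin. Then for each $b<2-\delta+\lambda$
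\begin{equation}\label{aikawa}
\int_{B(x;R)}\dG^{-b}\le C_bR^{d-b},\qquad x\in\Gamma,\ R<r/2 .
\end{equation}
If the corkscrew condition also holds then $d_H\le d-2+\delta-\lambda$.
\end{lemma}
\begin{proof}
Since $\dG\le R$ on the ball we may assume $b=2-\delta+a$ with $0\le a<\lambda$. Let $\chi$ be a cut-off equal to $1$ on $B(x;R)$ and $0$ outside $B(x;2R)$, with $|\nabla\chi|\le1/R$. Fix $m>1$ with $2m\ge b$ and put $w=\max(\dG,\rho)^{-a/2}$. The Hardy inequality for $\chi^mw$ gives
\[
(\lambda-a)\|\dG^{\delta/2-1}\chi^mw\|_2\le2mR^{-1}\|\dG^{\delta/2}\chi^{m-1}w\|_2<\infty .
\]
Put $\theta=(\lambda-a)/4m$. The part of the right side on which $\dG\le\theta R\chi$ is absorbed by the left side. On the rest of $B(x;2R)$,
\[
R^{-2}\dG^\delta\chi^{2m-2}w^2\le\theta^{2-2m}R^{-2m}\dG^{2m-b}\le CR^{-b}.
\]
Now \eqref{aikawa} follows as $\rho\to0$.

Take $n$ points of $\Gamma\cap B(x;R/2)$ at mutual distances at least $\rho$, with $\rho$ small. The corkscrew condition gives $n$ disjoint balls in $B(x;R)$, of radius comparable to $\rho$, on which $\dG$ is comparable to $\rho$. Hence $n\le C(R/\rho)^{d-b}$, and $d_H\le d-b$.
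\end{proof}

\begin{prop}\label{bound}
For every $\Omega$ and every $\delta\ge0$ one has $\lambda_\delta\le|d-2+\delta-d_H|$.
\end{prop}
\begin{proof}
If $d_H<d-2+\delta$ this follows from Lemmas~\ref{thin} and \ref{aik}. Otherwise put $\delta_0=d_H-d+2\ge\delta$. For $\delta'>\delta_0$ the first case gives $\lambda_{\delta'}\le\delta'-\delta_0$. Apply Lemma~\ref{shift} and let $\delta'\to\delta_0$.
\end{proof}

\section{A monotonicity formula}\label{S3}

We now pass from the Hardy inequality to an identity. In order to cover both \eqref{hardy} and \eqref{flat} we assume
\begin{equation}\label{W}
\int\dG^\delta|\nabla\varphi|^2\ge\int W\dG^{\delta-2}\varphi^2,\qquad\varphi\in C_c^1(\Gamma_r),
\end{equation}
where $W$ is bounded and measurable.

\begin{prop}\label{mono}
Assume \eqref{W}. There is a vector field $Z$ on $\Gamma_{r/2}$, bounded in terms of $d$, $\delta$ and an upper bound for $|W|$, such that for every real $s$
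\begin{equation}\label{id}
\divv(\dG^{1-\beta}Z)=\dG^{-\beta}\Big(|Y|^2+W-\frac{\alpha^2}4\Big),\qquad\text{where } Y=Z-\frac\alpha2\nabla\dG,
\end{equation}
in the sense of distributions on $\Gamma_{r/2}$.
\end{prop}
\begin{proof}
A second order operator in divergence form with non-negative quadratic form has a positive solution \cite{Agm}. So on each component of $\Gamma_r$ there is a $u>0$ with
\[
-\divv(\dG^\delta\nabla u)=W\dG^{\delta-2}u .
\]
Put $Z=-\dG\nabla u/u$. If $x\in\Gamma_{r/2}$ then $B_x\subset\Gamma_r$. After rescaling $B_x$ to unit size the equation is uniformly elliptic, with Lipschitz principal coefficients and a bounded potential. The Harnack inequality and the interior gradient estimate (\cite{GT}, Chapter 8) bound $Z(x)$. The equation for $u$ gives
\[
\divv(\dG^{\delta-1}Z)=\dG^{\delta-2}(|Z|^2+W).
\]
Since $\dG^{1-\beta}=\dG^{-\alpha}\dG^{\delta-1}$, the product rule gives $\divv(\dG^{1-\beta}Z)=\dG^{-\beta}(|Z|^2-\alpha Z\cdot\nabla\dG+W)$. Completing the square yields \eqref{id}.
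\end{proof}

If $W=\alpha^2/4$ then the flux of $\dG^{1-\beta}Z$ through the level sets of $\dG$ is monotone. The next lemma identifies the case in which the defect $Y$ vanishes.

\begin{lemma}\label{rigid}
Let $f>0$ be locally Lipschitz on a connected open set $U$. Assume $|\nabla f|=1$ almost everywhere and $\divv(f^{1-\beta}\nabla f)=0$. Then $\beta\in\{1,\dots,d\}$ and $f=\dist(\,\cdot\,,V)$ on $U$ for some $(d-\beta)$-plane $V$.
\end{lemma}
\begin{proof}
The function $f^{2-\beta}$, or $\log f$ if $\beta=2$, is harmonic. So $f$ is smooth, and $F=f^2/2$ satisfies
\[
\Delta F=\beta,\qquad|\nabla F|^2=2F .
\]
Applying $\Delta$ to the second identity gives $|D^2F|^2=\beta$. The entries of $D^2F$ are harmonic, so a second application gives $|D^3F|^2=0$. Hence $\nabla F=Px+p$ with $P$ a constant symmetric matrix. Differentiating $|\nabla F|^2=2F$ gives $P^2=P$ and $Pp=p$. Thus $P$ is an orthogonal projection of trace $\beta$ and $f=|P(x+p)|$. Finally $P\neq0$ because $f>0$.
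\end{proof}

We apply this to limits of open sets. Suppose $d_n=\dist(\,\cdot\,,\Omega_n^c)$ and that $d_n(0)$ is bounded. A subsequence converges locally uniformly to $d_\infty=\dist(\,\cdot\,,\Omega_\infty^c)$, where $\Omega_\infty=\{d_\infty>0\}$. On $\Omega_\infty$ the gradients converge weakly and have length one, so they converge in $L_{2,\rm loc}(\Omega_\infty)$.

If $\Omega_n=(\Omega-x_n)/t_n$ with $t_n\to0$ we call $\Omega_\infty$ a \emph{blow-up} of $\Omega$. Relations \eqref{W} and \eqref{id} are invariant under this rescaling, with $W$, $Z$ and $Y$ simply composed with the change of variables. Under the corkscrew condition the boundaries $\partial\Omega_n$ converge to $\partial\Omega_\infty$ locally in the Hausdorff distance. Indeed a limit of boundary points is then approached by points of $\Omega_\infty$. Conversely $d_n$ is small and positive at points of $\Omega_\infty$ close to $\partial\Omega_\infty$.

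\begin{lemma}\label{limit}
Fix $\delta$ and $s$ with $\alpha\ne0$. Let $\Omega_n$ satisfy \eqref{W} with data $W_n,r_n$, and assume $d_n\to d_\infty$. Let $U\subset\Omega_\infty$ be open and connected, with each compact subset contained in $\{d_n<r_n/2\}$ for large $n$. Assume $W_n\to\alpha^2/4$ and $Y_n\to0$ in $L_{2,\rm loc}(U)$.

Then $s\in\{0,\dots,d-1\}$ and $d_\infty=\dist(\,\cdot\,,V)$ on $U$ for some $s$-plane $V$. If $U$ is a component of $\Omega_\infty$ then it is a component of $\Ri^d\setminus V$.
\end{lemma}
\begin{proof}
One has $Z_n\to(\alpha/2)\nabla d_\infty$ in $L_{2,\rm loc}(U)$. So \eqref{id} gives $\divv(d_\infty^{1-\beta}\nabla d_\infty)=0$ on $U$, and Lemma~\ref{rigid} applies. If $U$ is a component then $d_\infty=0$ on $\partial U$. Hence $\partial U\subset V$, and $U$ is open and closed in $\Ri^d\setminus V$.
\end{proof}

Suppose $\Omega_\infty\neq\emptyset$ and the lemma applies to every component. If $\beta\ge2$ then $\Omega_\infty$ is the complement of an $s$-plane. If $\beta=1$ it is a half-space or the union of two disjoint half-spaces. In either case we call $\Omega_\infty$ \emph{flat}.

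\section{Fractal boundaries}\label{S4}

The first consequence of \eqref{id} is that the bound of Proposition~\ref{bound} can be approached only near integer dimensions.

\begin{thm}\label{gap}
Let $\delta\ge0$ and $s\in\Ri\setminus\{0,\dots,d-1\}$, and assume $\alpha\ne0$. There is an $\varepsilon>0$, depending only on $d$, $\delta$ and $s$, such that every open set with $\lambda_\delta>|\alpha|-\varepsilon$ satisfies $|d_H-s|\ge\varepsilon$.

In particular, if $d_H\notin\{0,\dots,d-1\}$ and $\delta\neq2-(d-d_H)$ then
\[
2/a_\delta(\Gamma)\le|d-d_H+\delta-2|-\varepsilon
\]
with $\varepsilon>0$ depending only on $d$, $\delta$ and $d_H$.
\end{thm}
\begin{proof}
All constants in this proof depend only on $d$, $\delta$ and $s$. We may assume $H(\delta,\lambda,r)$ with $|\alpha|-\varepsilon<\lambda\le|\alpha|$ and $\varepsilon\le|\alpha|/2$. Apply Proposition~\ref{mono} with $W=\lambda^2/4$.

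First, there is a $\kappa>0$ such that if $\varepsilon\le\kappa$ then
\begin{equation}\label{defect}
\int_{B_x}|Y|^2\ge\kappa\,|B_x|\qquad\text{for all }x\in\Gamma_{r/4}.
\end{equation}
Otherwise take a sequence of counterexamples with $\kappa\to0$, normalized so that $x=0$ and $d_n(0)=1$. Lemma~\ref{limit} with $U=B(0;1/2)$ then shows that $s\in\{0,\dots,d-1\}$, a contradiction.

Secondly, we derive a Hardy inequality for the weight $\delta_0=2-\beta$. Let $\varphi\in C_c^1(\Gamma_{r/4})$ and $x\in\supp\varphi$, and let $\bar\varphi$ be the mean of $\varphi$ on $B_x$. Since $Y$ is bounded, \eqref{defect} gives
\[
\kappa|B_x|\,\bar\varphi^2\le2\int_{B_x}\varphi^2|Y|^2+C\int_{B_x}|\varphi-\bar\varphi|^2 .
\]
Apply the Poincar\'e inequality, multiply by $\dG(x)^{-\beta}$, and sum over a cover of $\supp\varphi$ by such balls with bounded overlap. With $A=\|\dG^{-\beta/2}\varphi\|_2$ and $G=\|\dG^{1-\beta/2}\nabla\varphi\|_2$ this gives
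\[
A^2\le C_1\int\dG^{-\beta}\varphi^2|Y|^2+C_1G^2 .
\]
On the other hand, testing \eqref{id} against $\varphi^2$ gives
\[
\int\dG^{-\beta}\varphi^2|Y|^2\le\tfrac14(\alpha^2-\lambda^2)A^2+CAG .
\]
If $\varepsilon$ is small then $C_1(\alpha^2-\lambda^2)\le2$, and so $A\le CG$. Thus $H(\delta_0,\ell,r/4)$ holds with a constant $\ell>0$. Note that $d-2+\delta_0=s$. Decrease $\varepsilon$ so that $\varepsilon\le\ell/4$.

Thirdly, we estimate $d_H$. If $\alpha<0$ then $\delta_0>\delta\ge0$, and Proposition~\ref{bound} gives $|d_H-s|\ge\ell$. If $\alpha>0$ and $d_H\ge d-2+\delta$ then $d_H-s\ge\alpha$.

In the remaining case Lemmas~\ref{thin} and \ref{aik} apply with the weight $\delta$. They give the corkscrew condition and the local integrability of $\dG^{-b}$ for $b<\beta-(\alpha-\lambda)$. Hence $\Gamma$ is $\delta_1$-thin for $\delta_1=\delta_0+\ell/4$. By Lemma~\ref{shift}, $H(\delta_1,3\ell/4,r/4)$ holds. Then Lemma~\ref{aik} gives $d_H\le s-\ell/2$.

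The last statement of the theorem is the case $s=d_H$.
\end{proof}

Next consider integer dimensions in the setting of \cite{Rob21}. Let $\ch^s$ be the Hausdorff measure, normalized to agree with Lebesgue measure on $s$-planes. A compact set $\Gamma$ is \emph{Ahlfors $s$-regular} if $\ch^s(\Gamma\cap B(x;R))$ is comparable to $R^s$ for $x\in\Gamma$ and $R\le1$. It is \emph{self-similar} if it is the union of its images under finitely many contracting similarities.

Call $(x,t)\in\Gamma\times(0,1)$ \emph{$\varepsilon$-flat} if there is a union $E$ of one or two $s$-planes such that $\Gamma\cap B(x;t)$ lies within $\varepsilon t$ of $E$ and $E\cap B(x;t)$ lies within $\varepsilon t$ of $\Gamma$. We use the criterion of David and Semmes on bilateral approximation by unions of planes (\cite{DS}, Chapter II.3). It shows that an Ahlfors regular set of integer dimension $s$ is uniformly rectifiable if, for each $\varepsilon>0$, the pairs which are not $\varepsilon$-flat have $d\ch^s\,dt/t$-measure at most $C_\varepsilon R^s$ in every box $B(x_0;R)\times(0,R)$.

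\begin{thm}\label{regular}
Assume that $\Omega$ satisfies the corkscrew condition, as every uniform domain does, and that $\Gamma$ is compact and Ahlfors $s$-regular with $0<s<d$. Let $\delta\ge0$ and $\alpha\ne0$.
\begin{enumerate}
\item If the flat inequality \eqref{flat} holds then $s$ is an integer and $\Gamma$ is uniformly rectifiable.
\item If $\Gamma$ is self-similar and $a_\delta(\Gamma)=2/|\alpha|$ then $s$ is an integer and $\Gamma$ lies in an $s$-plane.
\end{enumerate}
\end{thm}
\begin{proof}
In both cases $s=d_H$ is an integer by Theorem~\ref{gap}. Assume \eqref{W} with $r\le1$. Regularity gives $|\Gamma_\rho\cap B(x;R)|\le C\rho^\beta R^s$ for $\rho\le R$. Test \eqref{id} against $\chi\,\zeta(\dG/\rho)$, with $\chi$ as in the proof of Lemma~\ref{aik}. For $x\in\Gamma$ and $\rho<R<r/4$ one obtains
\begin{equation}\label{carl}
\int_{B(x;R)\cap\{\dG>\rho\}}\dG^{-\beta}|Y|^2\le CR^s+\int_{B(x;2R)\cap\{\dG>\rho/2\}}\dG^{-\beta}\,|W-\alpha^2/4| .
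\end{equation}
For $N\ge1$ put
\[
e_N(x,t)=t^{-s}\int_{B(x;Nt)\cap\{\dG>t/N\}}\dG^{-\beta}|Y|^2 .
\]
For each $\varepsilon>0$ there is an $N$, independent of $W$ and $r$, such that $(x,t)$ is $\varepsilon$-flat whenever
\begin{equation}\label{crit}
t<r/4N,\qquad e_N(x,t)<1/N,\qquad|W-\alpha^2/4|<1/N\ \text{ on }\Omega\cap B(x;Nt).
\end{equation}
Otherwise a sequence of counterexamples with $N\to\infty$ has a flat blow-up, by Lemma~\ref{limit}. The convergence of the rescaled boundaries then gives a contradiction.

A point $y$ contributes to $e_N(x,t)$ only if $|x-y|<Nt$ and $\dG(y)/N<t<N\dG(y)$. So by Fubini's theorem, for each Borel set $S\subset\Gamma$,
\begin{equation}\label{fub}
\int_\rho^{t_0}\!\!\int_Se_N\,d\ch^s\,\frac{dt}t\le C_N\int_{\{\dist(\cdot,S)<Nt_0,\ \dG>\rho/N\}}\dG^{-\beta}|Y|^2 .
\end{equation}

In Case I take $W=\alpha^2/4-M\dG^\tau$. The right side of \eqref{carl} is at most $CR^s$, uniformly in $\rho$. Now \eqref{crit}, \eqref{fub} and Chebyshev's inequality verify the David--Semmes condition for small boxes. Larger boxes follow by covering, since $\Gamma$ is compact.

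In Case II take $W=\lambda^2/4$ with $\gamma=\alpha^2-\lambda^2>0$ small, and fix $t_0<r/8N$. Cover $\Gamma_{Nt_0}$ by $O(R^{-s})$ balls of radius $R=2Nt_0$ centred on $\Gamma$. By \eqref{carl}, the right side of \eqref{fub} with $S=\Gamma$ is at most $C_N'(1+\gamma\log(1/\rho))$, where $C_N'$ is independent of $\gamma$ and $r$. Letting $\rho\to0$ shows that $\inf_{x,\,t<t_0}e_N(x,t)\le C_N'\gamma/\ch^s(\Gamma)$. Choosing $\gamma$ small and using \eqref{crit}, we find an $\varepsilon$-flat pair $(x,t)$ for each $\varepsilon>0$.

The set $\Gamma\cap B(x;t)$ contains a similar copy of $\Gamma$ with ratio at least $ct$. Thus $\Gamma$ lies within $C\varepsilon$ of a union of two $s$-planes for each $\varepsilon$, and so it lies in such a union. A sufficiently small copy of $\Gamma$ then lies in one of the two planes. Hence $\Gamma$ itself lies in an $s$-plane.
\end{proof}

\begin{exam}
For the von Koch snowflake $d_H=\log4/\log3$, and Theorem~\ref{gap} gives $a_0(\Gamma)>2/d_H$. So the possibility raised in \cite{Rob21}, Remark 3.6, that the lower bound is attained does not occur. For the complement of the planar four-corner Cantor set $d_H=1$, and Theorem~\ref{regular} gives $a_\delta(\Gamma)>2/|\delta-1|$ for every $\delta\ge0$ with $\delta\neq1$.
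\end{exam}

\section{Rectifiable boundaries}\label{S5}

When $\alpha>0$ no regularity need be assumed, because the monotonicity formula supplies the volume bounds. Recall that $\Gamma$ is \emph{countably $s$-rectifiable} if it is covered, up to an $\ch^s$-null set, by countably many Lipschitz images of $\Ri^s$. Let $\omega_k$ be the volume of the unit ball in $\Ri^k$.

\begin{thm}\label{main}
Let $\delta\ge0$ and $s\in\{0,\dots,d-1\}$, with $s<d-2+\delta$. Let $\Omega$ be any open set satisfying the flat inequality \eqref{flat} in dimension $s$. Assume either that $d_H<d-2+\delta$ or that $\Gamma$ is $\delta$-thin. Then the following hold.
\begin{enumerate}
\item There are $C,R_0>0$ such that for all $x\in\Gamma$, $R<R_0$ and $\rho>0$
\[
|\Gamma_\rho\cap B(x;R)|\le C\rho^{d-s}R^s,\qquad\ch^s(\Gamma\cap B(x;R))\le CR^s .
\]
\item $\Gamma$ is countably $s$-rectifiable.
\item As $\rho\to0$ the measures $\rho^{s-d}\,\mathbf 1_{\Gamma_\rho}\,dx$ converge vaguely to $\omega_{d-s}\,\theta\,\ch^s|_\Gamma$, where $\theta(x)$ is the Lebesgue density of $\Omega$ at $x$. For $\ch^s$-almost every $x\in\Gamma$ this density is $1$ if $s\le d-2$, and it is $1/2$ or $1$ if $s=d-1$.
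\end{enumerate}
\end{thm}

The proof uses three results of geometric measure theory. Here $\mu$ is a Radon measure.
\begin{itemize}
\item[(a)] If $S$ is a Borel set with $\mu(S)=0$ then $\mu(B(x;t))=o(t^s)$ at $\ch^s$-almost every $x\in S$ (\cite{AFP}, Theorem 2.56).
\item[(b)] If the boundary of an open set has locally finite $\ch^{d-1}$-measure then the set has density $0$, $1/2$ or $1$ at $\ch^{d-1}$-almost every point (\cite{AFP}, Theorem 3.61 and Proposition 3.62).
\item[(c)] If $\lim_{t\to0}t^{-s}\mu(B(x;t))$ exists in $(0,\infty)$ for $\mu$-almost every $x$ then $\mu$ is carried by a countably $s$-rectifiable set \cite{Pre}.
\end{itemize}

\begin{proof}
Inequality \eqref{flat} implies $H(\delta,\lambda,r')$ for each $\lambda<\alpha$ and some $r'>0$. By Lemma~\ref{thin}, $\Gamma$ is $\delta$-thin and the corkscrew condition holds. After decreasing $r$ we may assume that $r\le1$ and, by Lemma~\ref{aik}, that \eqref{aikawa} holds for all $b\le\beta-\min(1,\tau,\alpha/2)$.

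Apply Proposition~\ref{mono} with $W=\alpha^2/4-M\dG^\tau$. On $\Gamma_{r/2}$ define
\[
J=\dG^{1-\beta}Z,\qquad\sigma=\dG^{-\beta}|Y|^2\,dx,\qquad\sigma'=M\dG^{\tau-\beta}\,dx,
\]
and extend all three by zero. Then $\divv J=\sigma-\sigma'$ in $\Gamma_{r/2}$. For $x\in\Gamma$ and $R<r/2$, \eqref{aikawa} gives
\begin{equation}\label{errors}
\int_{B(x;R)}|J|\le CR^{s+1},\qquad\sigma'(B(x;R))\le CR^{s+\tau}.
\end{equation}

\smallskip\noindent\emph{Step 1: volume bounds.}
Let $\chi$ be Lipschitz with compact support in $\{\dG<r/2\}$. Put $g=\min(1,\dG/\rho)^\eta$, where $\eta$ is either $\alpha/2$ or $\beta$. Test \eqref{id} against $\chi g\,\zeta(\dG/t)$ and let $t\to0$. The term containing $\zeta'$ tends to zero, because $g\,\dG^{-\beta}$ is integrable on $\Omega\cap\supp\chi$ and $Z$ is bounded. Hence
\begin{equation}\label{balance}
\int\chi g\,d\sigma+\eta\int_{\Gamma_\rho}\chi g\,\dG^{-\beta}\Big(\frac\alpha2+Y\cdot\nabla\dG\Big)=\int\chi g\,d\sigma'-\int g\,J\cdot\nabla\chi .
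\end{equation}
Take $\eta=\alpha/2$, and let $\chi$ be the cut-off for $B(x;R)$ with $R<r/4$. Using $\eta|Y|\le(|Y|^2+\eta^2)/2$ and \eqref{errors} we get
\[
\frac12\int\chi g\,d\sigma+\frac{\alpha^2}8\int_{\Gamma_\rho}\chi g\,\dG^{-\beta}\le CR^s
\]
uniformly in $\rho$. As $\rho\to0$ the first term gives $\sigma(B(x;R))\le CR^s$. The second gives
\[
|\{\rho/2\le\dG<\rho\}\cap B(x;R)|\le C\rho^\beta R^s .
\]
Summing over dyadic layers proves the first bound in Statement I. By the corkscrew condition a $\rho$-separated subset of $\Gamma\cap B(x;R/2)$ then has at most $C(R/\rho)^s$ points, for small $\rho$. This proves the second bound.

\smallskip\noindent\emph{Step 2: the Minkowski content.}
Take $\eta=\beta$ in \eqref{balance}, so that $g\,\dG^{-\beta}=\rho^{-\beta}$ on $\Gamma_\rho$. By Statement I and the Cauchy--Schwarz inequality,
\[
\rho^{-\beta}\int_{\Gamma_\rho}|\chi|\,|Y|\le C\,\sigma(\Gamma_\rho\cap\supp\chi)^{1/2}\to0\qquad\text{as }\rho\to0 .
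\]
The measures $\rho^{-\beta}\mathbf 1_{\Gamma_\rho}dx$ are locally uniformly bounded. So they converge vaguely to a measure $\nu$ on $\Gamma$ with $\nu(B(x;R))\le CR^s$ for small $R$, and
\begin{equation}\label{nu}
\frac{\alpha\beta}2\int\chi\,d\nu=-\int J\cdot\nabla\chi-\int\chi\,d\sigma+\int\chi\,d\sigma' .
\end{equation}

\smallskip\noindent\emph{Step 3: the density of $\nu$.}
By Step 1, $\sigma$ is locally finite near $\Gamma$, and $\sigma(\Gamma)=0$. So (a) shows that $\sigma(B(x;t))=o(t^s)$ at $\ch^s$-almost every $x\in\Gamma$. Fix such a point. If $\beta=1$ we may also assume, by (b), that $\Omega$ has a density at $x$.

Let $t_n\to0$ and pass to a subsequence along which $\Omega_n=(\Omega-x)/t_n$ converges to a blow-up $\Omega_\infty$. Rescale each measure $\mu$ to $\mu_n(S)=t_n^{-s}\mu(x+t_nS)$, and put $J_n=d_n^{1-\beta}Z_n$. Then \eqref{nu} holds for the rescaled objects, and $\sigma_n$ and $\sigma_n'$ tend to zero on bounded sets. By Lemma~\ref{limit} and the corkscrew condition, $\Omega_\infty$ is flat and $0\in\partial\Omega_\infty$.

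For fixed $R$ and large $n$, Statement I gives
\[
|\{0<d_n<\rho\}\cap B(0;R)|\le C\rho^\beta R^s,\qquad\int_{\{0<d_n<\rho\}\cap B(0;R)}|J_n|\le C\rho R^s .
\]
On compact subsets of $\Omega_\infty$ one has $Z_n\to(\alpha/2)\nabla d_\infty$ in $L_2$. Together these facts show that, in $L_{1,\rm loc}(\Ri^d)$,
\[
\mathbf 1_{\Omega_n}\to\mathbf 1_{\Omega_\infty},\qquad J_n\to\frac\alpha2\,\mathbf 1_{\Omega_\infty}d_\infty^{1-\beta}\nabla d_\infty .
\]

If $\beta\ge2$ then $\Omega_\infty$ is the complement of an $s$-plane $V$ through $0$, for every choice of the sequence. Hence $\theta(x)=1$.If $\beta=1$ then $\Omega_\infty$ occupies the proportion $\theta(x)$ of every ball centred at $0$. This excludes two half-spaces separated by a slab. So $\Omega_\infty$ is either a half-space bounded by a hyperplane $V$ through $0$, with $\theta(x)=1/2$, or the complement of such a hyperplane, with $\theta(x)=1$.

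In each case $\divv(\mathbf 1_{\Omega_\infty}d_\infty^{1-\beta}\nabla d_\infty)=\beta\,\omega_\beta\,\theta(x)\,\ch^s|_V$ on $\Ri^d$. It follows from \eqref{nu} that $\nu_n\to\omega_\beta\,\theta(x)\,\ch^s|_V$ vaguely. The plane may depend on the sequence, but the limiting mass of the unit ball does not. Therefore
\begin{equation}\label{dens}
\lim_{t\to0}\frac{\nu(B(x;t))}{\omega_st^s}=\omega_\beta\,\theta(x)\qquad\text{for $\ch^s$-almost every }x\in\Gamma .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
The growth bound on $\nu$ shows that $\nu\ll\ch^s|_\Gamma$, so \eqref{dens} also holds $\nu$-almost everywhere. By (c), $\nu$ is carried by a countably $s$-rectifiable Borel set $E$. (If $s=0$ then $\Gamma$ is locally finite and one takes $E=\Gamma$.) Applying (a) to $\nu$ and $\Gamma\setminus E$, and comparing with \eqref{dens}, gives $\ch^s(\Gamma\setminus E)=0$. This is Statement II. A rectifiable set of locally finite measure has density one almost everywhere, so \eqref{dens} identifies $\nu$ and gives Statement III.
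\end{proof}

For $\delta\ge2$ the alternative hypothesis is automatic. For example, a bounded open set with $\int\dG^3|\nabla\varphi|^2\ge\int\dG\,\varphi^2$ on some boundary layer has a rectifiable boundary of finite area.

\section{Large degeneracy}\label{S6}

For bounded sets, equality with the half-space constant for all large $\delta$ has a complete geometric description. Call $\Omega^c$ \emph{asymptotically convex} if for each $\varepsilon>0$ there is a $t>0$ such that
\[
\dG\big((y+z)/2\big)\le\varepsilon\,|y-z|\qquad\text{whenever }y,z\in\Omega^c,\ |y-z|<t .
\]
By compactness this holds if and only if every blow-up of $\Omega$ has convex complement.

\begin{thm}\label{convex}
For a bounded open set $\Omega$ the following conditions are equivalent.
\begin{enumerate}
\item $\Omega^c$ is asymptotically convex.
\item $a_\delta(\Gamma)=2/(\delta-1)$ for all $\delta>1$.
\item $\delta-2/a_\delta(\Gamma)$ does not tend to infinity as $\delta\to\infty$.
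\end{enumerate}
\end{thm}
\begin{proof}
I$\,\Rightarrow\,$II. Let $\varepsilon>0$. We claim that if $\dG(x)$ is small enough then there is a convex function $h$ with $|\nabla\dG-\nabla h|\le\varepsilon$ almost everywhere on $B_x$.

Otherwise rescale a sequence of counterexamples so that $x=0$ and $d_n(0)=1$. The limit $d_\infty$ is the distance to a convex set, so it is a convex function and nearest points are unique. If $y_n\to y\in\overline B(0;1/2)$ then nearest points to $y_n$ in $\Omega_n^c$ converge to the nearest point to $y$ in $\Omega_\infty^c$. Hence $\nabla d_n\to\nabla d_\infty$ uniformly on this ball, wherever $\nabla d_n$ exists. This contradiction proves the claim.

Take a Whitney partition of unity $\{\chi_j\}$, subordinate to balls $B_{x_j}$, with $\sum|\nabla\chi_j|\le C/\dG$. Convex functions are subharmonic. So for small $r$ and Lipschitz $v$ with compact support in $\Gamma_r$,
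\[
\int\nabla\dG\cdot\nabla v^2\le\varepsilon\sum_j\int|\nabla(\chi_jv^2)|\le C\varepsilon\int\big(\dG|\nabla v|^2+v^2/\dG\big).
\]
Insert this in \eqref{gs} with $\beta=1$ and $\alpha=\delta-1>0$. For small $\varepsilon$ the right side of \eqref{gs} is at least $-C\alpha\varepsilon\int\dG^{\delta-2}\varphi^2$. Thus $\lambda_\delta\ge\delta-1$ for all $\delta>1$.

Proposition~\ref{bound} with $\delta>2$ now gives $d_H\le d-1$. Since $\Omega$ is bounded, $d_H=d-1$. The same proposition then gives $\lambda_\delta=\delta-1$ for all $\delta>1$.

II$\,\Rightarrow\,$III is evident.

III$\,\Rightarrow\,$I. There is an $L$ such that $\lambda_\delta>\delta-L$ for arbitrarily large $\delta$. Take $\alpha=\delta-L$ in \eqref{gs}, so that $\beta=2-L$ is fixed. The right side of \eqref{gs} is non-negative on some boundary layer, and this property passes to every blow-up. Hence
\[
\frac\alpha2\int d_\infty^{1-\beta}\nabla d_\infty\cdot\nabla v^2\le\int d_\infty^{2-\beta}|\nabla v|^2,\qquad v\in C_c^1(\Omega_\infty).
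\]
Letting $\alpha\to\infty$ gives $\divv(d_\infty^{1-\beta}\nabla d_\infty)\ge0$, that is, $\Delta(d_\infty^2)\ge2\beta$ in $\Omega_\infty$. The function $|x|^2-d_\infty(x)^2$ is convex, and its Laplacian is now bounded above in $\Omega_\infty$. So its Hessian is bounded there, and $d_\infty\in C^1(\Omega_\infty)$. Each point therefore has a unique nearest point in $\Omega_\infty^c$. By Motzkin's theorem (\cite{Hor}, Section 2.1), $\Omega_\infty^c$ is convex.
\end{proof}

\begin{exam}
A bounded convex domain satisfies these conditions if and only if it is $C^1$. Indeed the blow-up at a non-smooth boundary point is a convex cone other than a half-space, and its complement is not convex. So Theorem 5.1 of \cite{Rob21}, in the version of March 2021, needs an additional hypothesis when $\delta>1$. The two interface terms which are cancelled in its proof have the same sign.

One can also see this directly. At a vertex of a polygon with angle $2\vartheta<\pi$, placed at the origin, one has $\dG\le|x|\sin\vartheta$. For $\delta>1$ the functions $|x|^{-\delta/2}h(\log|x|)$, with $h$ compactly supported and slowly varying, are admissible by Lemma~\ref{thin}. They give $\lambda_\delta\le\delta\sin\vartheta$.
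\end{exam}

\begin{exam}
Perform the von Koch construction with small angles $\vartheta_n\to0$ such that $\sum\vartheta_n^2=\infty$. The resulting curve is asymptotically flat and has dimension one and infinite length (see \cite{Tor}). Theorem~\ref{convex} gives $a_\delta(\Gamma)=2/(\delta-1)$ for all $\delta>1$, while Theorem~\ref{main} shows that \eqref{flat} fails with $s=1$. Thus the hypothesis \eqref{flat} in Theorem~\ref{main} cannot be weakened to $a_\delta(\Gamma)=2/\alpha$.
\end{exam}

\section{Operator implications}\label{S7}

For $\delta<2$, inequality \eqref{flat} with $\tau=2-\delta$ holds whenever $-\divv(\dG^\delta\nabla)-(\alpha^2/4)\,\dG^{\delta-2}$ is bounded below on $C_c^\infty(\Omega)$. So the preceding theorems extract geometry from semiboundedness. We state the result for the Laplacian. It is a converse to the inequalities of \cite{BFT,DD} for smooth submanifolds of codimension $k$.

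\begin{cor}
Let $K\subset\Ri^d$ be closed and non-empty, let $d_K=\dist(\,\cdot\,,K)$, and let $k>2$ be real. Assume there is an $M\ge0$ such that
\[
\frac{(k-2)^2}4\int_{\Ri^d}\frac{\varphi^2}{d_K^2}\le\int_{\Ri^d}|\nabla\varphi|^2+M\int_{\Ri^d}\varphi^2,\qquad\varphi\in C_c^\infty(\Ri^d).
\]
If $k$ is an integer then $K$ is countably $(d-k)$-rectifiable, with locally finite $\ch^{d-k}$-measure. Otherwise the Hausdorff dimension of $K$ is at most $d-k-\varepsilon$, where $\varepsilon>0$ depends only on $d$ and $k$.
\end{cor}
\begin{proof}
The function $d_K^{-2}$ is locally integrable. So $K$ is the boundary of $\Omega=K^c$ and is $0$-thin. Inequality \eqref{flat} holds with $\delta=0$, $\tau=2$ and $s=d-k$. Lemmas~\ref{thin} and \ref{aik} give $0\le d_H\le s$. Now apply Theorem~\ref{main} or Theorem~\ref{gap}.
\end{proof}

Finally we return to the self-adjointness of $-\divv(C\nabla)$, where $C$ behaves like $\dG^\delta I$ at the boundary. For $\delta<2$ the sufficient condition of \cite{Rob20} reads $\lambda_\delta>2-\delta$. If \eqref{lower} were an equality, this condition would hold for all $\delta>\delta_*=2-(d-d_H)/2$.

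Suppose $d_H$ is not an integer and $\delta_*\ge0$. Theorem~\ref{gap} gives $\lambda_{\delta_*}\le2-\delta_*-\varepsilon$. By Lemma~\ref{shift} the condition then fails for every $\delta\le\delta_*+\varepsilon/2$. This does not say that self-adjointness fails in that range. It shows that on a boundary of non-integer dimension the criterion based on the Hardy constant cannot reach the threshold $\delta_*$.

\end{document}
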